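\documentclass{amsart}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Cay}{Cay}

\title[Strong shortcuts and generating sets]{A short proof that strong shortcuts \\ depend on the generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoda and Riley showed that one Cayley graph of $F_2\times F_2$ is strongly shortcut, while another contains arbitrarily long isometrically embedded cycles. We give a short proof of both facts. The first comes from the median of three vertices in a tree, and the second from counting letters with two exponent sums. No presentation or van~Kampen diagram is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hoda's \emph{strong shortcut property} \cite{Hod22,Hod24} asks that every long loop can be cut by a single chord into two loops, both shorter by a definite factor. In a graph one may restrict to loops and chords that are edge-paths (see \cite[Theorem~B]{Hod24} and \cite[Section~1]{HR24}). For Cayley graphs this gives the following formulation, which is the one we use.

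Let $G$ be a group with a finite generating set $A$. Words on $A$ may contain inverse letters, and $|w|$ denotes the number of letters in $w$. Suppose $w$ represents $1$ in $G$. A \emph{subdivision} of $w$ consists of a cyclic conjugate $w_1w_2$ of $w$ and a word $\mu$ that equals $w_1$ in $G$. Its two \emph{loops} are $w_1\mu^{-1}$ and $\mu w_2$. The graph $\Cay(G,A)$ is \emph{strongly shortcut} if there are $L\geq 0$ and $\lambda<1$ such that every such $w$ with $|w|\geq L$ has a subdivision whose loops both have length at most $\lambda|w|$.

Cashen, Hoda, and Woodhouse \cite{CHW25} asked whether this property depends on $A$. Hoda and Riley \cite{HR24} showed that it does, and this note gives a simpler proof of their theorem.

\begin{thm}[Hoda--Riley]\label{main}
Let $G=F(a,b)\times F(c,d)$ and $t=db^{-1}$. Then $\Cay(G,\{a,b,c,d\})$ is strongly shortcut and $\Cay(G,\{a,b,c,t\})$ is not. More precisely:
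\begin{enumerate}
\item[(i)] Every word $w$ on $\{a,b,c,d\}$ that represents $1$ has a subdivision whose loops both have length at most $|w|-\lfloor |w|/6\rfloor$. So one can take $L=6$ and $\lambda=11/12$.
\item[(ii)] For every $n\geq 0$, the word
$$r_n=t^n\,c\,t^{-n}\,a\,t^n\,c^{-1}\,t^{-n}\,a^{-1}$$
labels an isometrically embedded cycle in $\Cay(G,\{a,b,c,t\})$, and every subdivision of $r_n$ has a loop of length at least $|r_n|=4n+4$.
\end{enumerate}
\end{thm}

The standard Cayley graph was first shown to be strongly shortcut in Hoda's work on CAT(0) cube complexes \cite[Theorem~C]{Hod22}. The direct proof in \cite{HR24} folds a word onto a planar tree, finds a centroid, and merges the resulting pieces. We keep its idea of shortening within one factor, but replace that construction by the standard fact that the three sides of a triangle in a tree have a common point.

The words $r_n$ come from \cite{HR24}, as does the plan of showing that each half of $r_n$ is geodesic. There, an analysis of corridors in minimal van~Kampen diagrams puts a competing geodesic into a special form, which is then estimated in $\langle b,t\rangle\cong\mathbb Z^2$. Our observation is that such an estimate can be made directly on an arbitrary word, so the diagrams, the special form and the accompanying case distinction all become unnecessary. The count is of the visit-and-return kind familiar from lamplighter groups \cite{CT05}.

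In related earlier work, Elvey Price \cite{EP16} used Britton's Lemma to show that $G$ is not minimally almost convex for a different generating set, $\{ac^{-1},bc^{-1},c,d\}$. Belk \cite[Section~6.4]{Bel04} had observed that failure of minimal almost convexity produces arbitrarily long isometrically embedded cycles. We use neither result.

Part (ii) also recovers the corollary drawn in \cite{HR24}. After the metric is divided by $4n+4$, the cycle $r_n$ is an isometrically embedded circle of length $1$ through the identity. An ultralimit of these is an isometrically embedded circle in an asymptotic cone. Changing to the standard generators shows that this cone is bi-Lipschitz homeomorphic to a product of two $\mathbb R$-trees, so it is contractible.

\begin{cor}[Hoda--Riley]
Some asymptotic cone of $\Cay(G,\{a,b,c,t\})$ contains a null-homotopic, isometrically embedded circle.
\end{cor}

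\section{Proof}

The \emph{first} and \emph{second coordinates} of a word are the components in $F(a,b)$ and $F(c,d)$ of the element it represents. As a word is read letter by letter, each coordinate either stays put or crosses one edge of the Cayley tree of its factor. This holds for both generating sets, since $t=(b^{-1},d)$. Recall that a walk in a tree visits every vertex of the geodesic between its endpoints.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Call the letters $a^{\pm1}$ and $b^{\pm1}$ \emph{horizontal}, and let $k=\lfloor |w|/6\rfloor$. By the symmetry between the factors, we may assume that at least half the letters of $w$ are horizontal. Write $w=x_1x_2x_3$, where each $x_i$ has at least $k$ horizontal letters.

The first coordinate traces a closed walk in a tree, which $x_1,x_2,x_3$ divide into three sides. Each side visits the median of the three corners. Cut each $x_i$ at such a visit, writing $x_i=y_iz_i$. Then the words $z_1y_2$, $z_2y_3$ and $z_3y_1$ have trivial first coordinate, and their product is a cyclic conjugate of $w$. One of them, say $w_1=z_iy_{i+1}$ with indices modulo $3$, has at least $k$ horizontal letters. So does the product $w_2=z_{i+1}x_{i+2}y_i$ of the other two, because it contains $x_{i+2}$.

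Since $w_1$ and $w_2$ have trivial first coordinate, deleting all horizontal letters from either $w_1$ or $w_2^{-1}$ leaves a word equal to $w_1$ in $G$. Let $\mu$ be the shorter of the two results. Then $|\mu|\leq\min\{|w_1|,|w_2|\}-k$, so both loops have length at most $|w|-k$. Finally, $k\geq |w|/12$ when $|w|\geq 6$.
\end{proof}

Part (ii) rests on one estimate, in which the two signs are independent.

\begin{lem}\label{count}
Let $i,j\geq 0$. If a word $v$ on $\{a,b,c,t\}$ represents
$$\bigl(b^ia^{\pm1}b^{-i},\; d^jc^{\pm1}d^{-j}\bigr),$$
then $|v|\geq 2i+2j+2$.
\end{lem}

\begin{proof}
For a word $p$, let $\beta(p)$ and $\tau(p)$ be the exponent sums of the letters $b$ and $t$ in $p$. The exponent sum of $b$ in the first coordinate of $p$ is $\beta(p)-\tau(p)$, and that of $d$ in the second coordinate is $\tau(p)$. In particular, $\beta(v)=\tau(v)=0$.

As $v$ is read, the first coordinate must visit $b^i$ and the second must visit $d^j$. So $v$ has prefixes $p$ and $q$ with
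$$\beta(p)-\tau(p)=i \qquad\text{and}\qquad \tau(q)=j.$$
Along $v$, the value of $\beta$ makes a closed walk in $\mathbb Z$ through $0$ and $\beta(p)$, which requires at least $2|\beta(p)|$ letters $b^{\pm1}$. The value of $\tau$ makes a closed walk through $\tau(p)$ and $\tau(q)$, which requires at least $2|\tau(q)-\tau(p)|$ letters $t^{\pm1}$. Also $v$ contains a letter $a^{\pm1}$ and a letter $c^{\pm1}$, since its coordinates are not powers of $b$ or $d$. Therefore
\[
|v|\;\geq\; 2\beta(p)+2\bigl(\tau(q)-\tau(p)\bigr)+2\;=\;2i+2j+2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The word $r_n$ represents $1$ because $t^nct^{-n}=(1,d^ncd^{-n})$ commutes with $a$. Read cyclically, $r_n$ has a letter other than $t^{\pm1}$ in every $(n+1)$-st position. So each of its cyclic subwords of length $2n+2$ is, up to inversion, of the form
$$t^j\,c^{\pm1}\,t^{-n}\,a^{\pm1}\,t^i \qquad\text{with } i,j\geq 0 \text{ and } i+j=n.$$
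This word represents $(b^ia^{\pm1}b^{-i},\,d^jc^{\pm1}d^{-j})$, so it is geodesic by Lemma~\ref{count}. Hence every arc that covers at most half of the cycle is geodesic, and the cycle is isometrically embedded.

In any subdivision of $r_n$, the shorter of $w_1$ and $w_2$ is such an arc, and $\mu=w_1=w_2^{-1}$ in $G$. Thus $|\mu|\geq\min\{|w_1|,|w_2|\}$, and the longer loop has length at least $|w_1|+|w_2|=4n+4$. As $n$ is arbitrary, $\Cay(G,\{a,b,c,t\})$ is not strongly shortcut.
\end{proof}

\end{document}
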